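\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\inhom}{\mathrel{\triangleleft}}
\newcommand{\pcdot}{\,\cdot\,}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\sharpP}{\mathsf{\#P}}

\title{Complexity monotonicity without CFI graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a linear combination of homomorphism counts from graphs on at most $s$ vertices. A theorem of Curticapean states that homomorphisms from a colorful graph $S$ to an $n$-vertex graph can be counted in time $4^{\Delta(S)}\poly(n,s)$ with an oracle for $p$, provided that a given supergraph of $S$ occurs in $p$ and one of three side conditions holds. The original proof takes tensor products with linear combinations of Cai--F\"urer--Immerman graphs.

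We give a short proof that replaces these graphs and their analysis by the identity $\sum_{A\subseteq M}(-1)^{|A|}=0$ for $M\neq\emptyset$, applied once at every pattern vertex. The signs become vertex weights, and one construction serves for all three side conditions.

Our algorithm never errs, and it is deterministic on every instance on which the original reduction succeeds. On the other instances, where the original reduction divides by zero, it uses random weights. We show that randomness cannot be avoided in general unless $\FP=\sharpP$.
\end{abstract}

\section{Introduction}

All graphs are finite and undirected; loops are allowed and parallel edges are not. We write $\hom(H,G)$ for the number of homomorphisms from $H$ to $G$. Between vertex-colored graphs, only color-preserving homomorphisms are counted. A graph $S$ is \emph{colorful} if each vertex $v$ has its own color, which we also call $v$. Forgetting the colors gives the graph $S^{\circ}$. The maximum degree of $S$ is $\Delta(S)$.

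\subsection{Graph motif parameters and earlier reductions}

A \emph{graph motif parameter} is a finite sum
\[
p(\pcdot)=\sum_{H}\alpha_{H}\hom(H,\pcdot)
\]
over pairwise non-isomorphic uncolored graphs $H$, with rational coefficients. The notation $H\inhom p$ means $\alpha_{H}\neq0$.

By work of Curticapean, Dell and Marx~\cite{CDM} and of Chen and Mengel~\cite{CM}, an oracle for $p$ suffices to compute each term of $p$. This principle is called \emph{complexity monotonicity}. Its overhead is at least exponential in the pattern size, which is harmless for parameterized reductions but too large for $\sharpP$-hardness proofs. Curticapean~\cite{Cur} brought the overhead down to $4^{\Delta(S)}$ by means of the graphs of Cai, F\"urer and Immerman~\cite{CFI}. Dwivedi, Pago and Seppelt~\cite{DPS} carried his ideas over to homomorphism polynomials, where one may also interpolate in edge weights. For an oracle that accepts only unweighted graphs, we know of no proof other than that of~\cite{Cur}.

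\subsection{The polynomial-time reduction}

We give a new proof of the main theorem of~\cite{Cur}. It is Theorem~9 in the arXiv version of May 2023, to which all our comments refer.

\begin{thm}
\label{thm:main}
Suppose we are given $s\in\mathbb{N}$, colorful graphs $S\subseteq T$, a colored graph $G$ on $n$ vertices, and an oracle for a graph motif parameter $p$. Assume that every $H\inhom p$ has at most $s$ vertices, that $T^{\circ}\inhom p$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $S=T$;
\item[(b)] the nonzero coefficients $\alpha_{H}$ with $|V(H)|=|V(T)|$ agree in sign;
\item[(c)] $\alpha_{H}=0$ whenever $H$ arises from $T^{\circ}$ by deleting one or more edges.
\end{enumerate}
Then $\hom(S,G)$ can be computed with zero error in expected time $4^{\Delta(S)}\poly(n,s)$. The algorithm is deterministic in Case~(b), and whenever $S$ is connected and $V(S)=V(T)$.\footnote{As in~\cite{Cur}, the bound suppresses the bit length of the oracle's answers. We only form $\poly(s)$ linear combinations and quotients of these numbers, so the bit complexity is polynomial in their length.}
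\end{thm}

The statement in~\cite{Cur} does not mention randomness, and the reduction given there is deterministic. However, that reduction divides by a number that can vanish in Case~(c), and in Case~(a) for disconnected $S$; see Section~\ref{sec:random}. Our algorithm uses random bits only when this number vanishes. We do not prove a fully deterministic version of the theorem, because that version would collapse $\sharpP$:

\begin{thm}
\label{thm:lower}
Unless $\FP=\sharpP$, no deterministic algorithm with running time $4^{\Delta(S)}\poly(n,s)$ solves all instances of Case~(a). The same holds for Case~(c), even with connected $S$.
\end{thm}

\subsection{Proof outline}

Suppose that $S=T$ is connected. A homomorphism from a pattern $H\inhom p$ to a suitable colored host induces a homomorphism $c:H\to S^{\circ}$, and we want to keep only the terms in which $c$ is an isomorphism. Interpolation restricts the sum to $|V(H)|=|V(S)|$. It then suffices to demand that $c$ hits every edge of $S$. This is a global condition. Inclusion-exclusion enforces it with $2^{|E(S)|}$ terms, and in~\cite{Cur} it is enforced by moving a parity twist through a CFI graph.

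We impose a local condition instead: \emph{every vertex of color $v$ has neighbors of all colors adjacent to $v$ in $S$}. Since $S$ is connected, this implies the global condition. It can be enforced by a separate inclusion-exclusion at each vertex of $H$, with at most $2^{\Delta(S)}$ terms. We store these terms in signed copies of the host vertices, so that the oracle itself multiplies them out.

This removes from the proof the CFI graphs, the count of their solutions through the cycle space, and the isomorphisms that move the twist. Quantum graphs, tensor products and the colored version of $p$ are not needed either.

Three ingredients are taken from~\cite{Cur}: padding the host from $S$ to $T$, interpolating in the number of vertices, and finding the normalizing factor by running the reduction on the pattern itself. Vertex weights and blow-ups are standard~\cite{Lov}. For $S=T$, our local condition defines the \emph{locally surjective} homomorphisms, which are well known to be surjective onto connected targets~\cite{FK}. Inclusion-exclusion at each vertex is a familiar way to count dominating sets~\cite{RND,KPT}. Indexing copies of a vertex by subsets of its neighborhood resembles the CFI construction as presented by Roberson~\cite{Rob}, although our adjacency rule is different.

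\subsection{Organization of the paper}

Sections~\ref{sec:prelim}--\ref{sec:extract} contain the whole proof of Theorem~\ref{thm:main}. The only result they quote is the Schwartz--Zippel lemma. The next two sections are supplements: Section~\ref{sec:random} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:apps} checks that the applications in~\cite{Cur} need no additional randomness.

\section{Preliminaries}
\label{sec:prelim}

Let $N_{H}(v)$ be the set of neighbors of $v$ in $H$. It contains $v$ if $v$ has a loop, and we let it be empty if $v\notin V(H)$. The Schwartz--Zippel lemma~\cite{Sch,Zip} says that a nonzero rational polynomial of total degree at most $s$ vanishes with probability at most $1/2$ when its variables are drawn independently and uniformly from $\{1,\ldots,2s\}$.

For an uncolored graph $X$ with vertex weights $\omega:V(X)\to\mathbb{Z}$, define
\[
\hom(H,X,\omega)=\sum_{f:H\to X}\ \prod_{h\in V(H)}\omega(f(h)),
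\qquad
p(X,\omega)=\sum_{H}\alpha_{H}\hom(H,X,\omega),
\]
where $f$ ranges over homomorphisms. The oracle can simulate such weights, including negative ones.

\begin{lem}
\label{lem:weights}
If all weights have absolute value at most $m\in\mathbb{N}$, then $p(X,\omega)$ can be computed by interpolation from $s+1$ oracle calls on graphs with at most $(2m+s)|V(X)|$ vertices.
\end{lem}

\begin{proof}
The function $r\mapsto p(X,\omega+r)$ is a polynomial of degree at most $s$. For an integer $r\geq m$, let $X_{r}$ have $\omega(x)+r$ copies of each vertex $x$ of $X$, with copies of $x$ and $y$ adjacent iff $xy\in E(X)$. Then $p(X,\omega+r)=p(X_{r})$. Query $r=m,\ldots,m+s$ and interpolate to $r=0$.
\end{proof}

\section{Constructing a signed host graph}
\label{sec:host}

The number $\hom(S,G)$ is the product of $\hom(C,G)$ over the connected components $C$ of $S$. We therefore fix one component $C$ and put $D=V(T)\setminus V(C)$. The graphs $S$ and $T$ stay as they are.

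First we pad $G$. The uncolored graph $G'$ consists of those vertices of $G$ whose color lies in $V(C)$, together with one new vertex for each $v\in D$. Let $\pi:V(G')\to V(T)$ send each old vertex to its color and each new vertex to its element of $D$. Declare
\[
xy\in E(G')\iff
\begin{cases}
xy\in E(G) & \text{if }\pi(x)\pi(y)\in E(C),\\
\pi(x)\pi(y)\in E(T) & \text{otherwise.}
\end{cases}
\]
Thus $\pi$ is a homomorphism from $G'$ to $T^{\circ}$.

Next we let each vertex forbid some colors among its neighbors. The uncolored graph $X$ has the vertices $(x,A)$ with $x\in V(G')$ and $A\subseteq N_{S}(\pi(x))$, and
\[
(x,A)(y,B)\in E(X)\iff xy\in E(G'),\quad\pi(y)\notin A,\quad\pi(x)\notin B.
\]
Given integers $z=(z_{v})_{v\in V(T)}$, we assign the weights $\omega_{z}(x,A)=(-1)^{|A|}z_{\pi(x)}$.

Call a homomorphism $c:H\to T^{\circ}$ \emph{full} if $N_{S}(c(h))\subseteq c(N_{H}(h))$ for all $h\in V(H)$.

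\begin{lem}
\label{lem:filter}
Every uncolored graph $H$ satisfies
\[
\hom(H,X,\omega_{z})=\sum_{\substack{f:H\to G'\\ \pi\circ f\text{ full}}}\ \prod_{h\in V(H)}z_{\pi(f(h))}.
\]
\end{lem}

\begin{proof}
Consider a map $h\mapsto(f(h),A_{h})$ from $V(H)$ to $V(X)$, and let $c=\pi\circ f$. This map is a homomorphism iff $f$ is a homomorphism to $G'$ and each $A_{h}$ is a subset of
\[
M_{h}=N_{S}(c(h))\setminus c(N_{H}(h)).
\]
For a fixed homomorphism $f$, the sets $A_{h}$ can thus be chosen independently, and their total weight is
\[
\prod_{h\in V(H)}\Bigl(z_{c(h)}\sum_{A\subseteq M_{h}}(-1)^{|A|}\Bigr).
\]
The inner sum is $1$ if $M_{h}$ is empty and $0$ otherwise. All $M_{h}$ are empty iff $c$ is full.
\end{proof}

\section{Extracting one coefficient}
\label{sec:extract}

Let $k=|V(C)|$. Let $\mathcal{P}$ be the set of pairs $(H,c)$ in which $H\inhom p$ has $|V(T)|$ vertices and $c:H\to T^{\circ}$ is a full homomorphism that sends exactly $k$ vertices into $V(C)$. For $w=(w_{v})_{v\in D}$, define
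\begin{equation}
\label{eq:Q}
Q(w)=\sum_{(H,c)\in\mathcal{P}}\alpha_{H}\prod_{v\in D}w_{v}^{|c^{-1}(v)|}.
\end{equation}
This polynomial has degree at most $s$ and does not depend on $G$.

\begin{lem}
\label{lem:coeff}
Set $z_{v}=a$ for $v\in V(C)$ and $z_{v}=bw_{v}$ for $v\in D$. Then $p(X,\omega_{z})$ is a polynomial of degree at most $s$ in $a$ and $b$, and its coefficient of $a^{k}b^{|D|}$ equals $Q(w)\cdot\hom(C,G)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:filter} to each $H\inhom p$. A homomorphism $f$ contributes a monomial of degree $|V(H)|\leq s$, and this monomial is a multiple of the required form exactly when $(H,\pi\circ f)\in\mathcal{P}$: the exponent of $a$ counts the vertices sent into $V(C)$, and that of $b$ counts the others. So it suffices to show that, for each $(H,c)\in\mathcal{P}$, exactly $\hom(C,G)$ homomorphisms $f:H\to G'$ satisfy $\pi\circ f=c$.

The image of $c$ meets $V(C)$, and by fullness it is closed under taking neighbors in $S$. As $C$ is connected, the image contains $V(C)$. Only $k$ vertices are sent there, so each $v\in V(C)$ has a unique preimage $h_{v}$. Fullness now gives $h_{u}h_{v}\in E(H)$ for every $uv\in E(C)$.

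A map $f$ with $\pi\circ f=c$ is determined by choosing, for each $v\in V(C)$, a vertex $f(h_{v})$ of color $v$ in $G$. By the definition of $G'$, such a map preserves every edge that $c$ does not send into $E(C)$. The remaining edges are the $h_{u}h_{v}$ with $uv\in E(C)$. They are all preserved iff $v\mapsto f(h_{v})$ is a homomorphism from $C$ to $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $Q$ is not the zero polynomial. Note that $(T^{\circ},\mathrm{id})\in\mathcal{P}$, and write $\one$ for the all-ones vector. In Case~(b), the value $Q(\one)$ is a nonempty sum of nonzero numbers of equal sign, so $Q(\one)\neq0$. In Cases~(a) and~(c), consider the monomial $\prod_{v\in D}w_{v}$. It comes from the pairs $(H,c)\in\mathcal{P}$ with bijective $c$. A full bijective $c$ identifies $H$ with a graph on $V(T)$ that satisfies $E(S)\subseteq E(H)\subseteq E(T)$. Either hypothesis then forces $H\simeq T^{\circ}$, so the coefficient of the monomial is a positive multiple of $\alpha_{T^{\circ}}\neq0$.

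For any $w\in\{1,\ldots,2s\}^{D}$, we can compute $Q(w)\cdot\hom(C,G)$ by Lemma~\ref{lem:coeff}: evaluate $p(X,\omega_{z})$ for all $a,b\in\{0,\ldots,s\}$ with Lemma~\ref{lem:weights}, and interpolate. The graph $X$ has at most $2^{\Delta(S)}(n+s)$ vertices, and the weights have absolute value at most $2s^{2}$. Hence the $(s+1)^{3}$ query graphs can be written down in time $4^{\Delta(S)}\poly(n,s)$. Since $\hom(C,C)=1$, the same procedure with $C$ in place of $G$ computes $Q(w)$.

The algorithm starts with $w=\one$. As long as $Q(w)=0$, it redraws $w$ uniformly from $\{1,\ldots,2s\}^{D}$. By the Schwartz--Zippel lemma, at most two draws are needed in expectation. It then computes $Q(w)\cdot\hom(C,G)$ and divides by $Q(w)$. Multiplying the results for the at most $s$ components $C$ gives $\hom(S,G)$.

No random bits are used when $Q(\one)\neq0$. We have seen that this holds in Case~(b). It also holds if $S$ is connected and $V(S)=V(T)$, since then $D=\emptyset$ and $Q$ is a nonzero constant.
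\end{proof}

\section{Ruling out a deterministic reduction}
\label{sec:random}

For connected $S$, the normalizing factor in~\cite[Section~4]{Cur} is exactly $Q(\one)$. Two steps there leave its nonvanishing unjustified. First, $S$ is replaced by one of its components, which loses the hypothesis $S=T$ of Case~(a). Second, in Case~(c), the surviving graphs are taken to be edge-subgraphs of $T$, although colors outside $S$ may be repeated.

\begin{example}
Let $T$ have vertices $u,v,d,e$ and edges $uv,vd$, and let $S$ be the edge $uv$. The parameter $p=3\hom(T^{\circ},\pcdot)-4\hom(K_{1,3},\pcdot)$ satisfies~(c). In every pair of $\mathcal{P}$, the center of the path or star is sent to $v$, one leaf to $u$, and the other leaves to $d$. Therefore
\[
Q(w)=3\cdot2w_{d}(w_{d}+w_{e})-4\cdot3w_{d}^{2}=6w_{d}(w_{e}-w_{d}),
\]
which vanishes at $\one$.
\end{example}

For disconnected $S$, the factor used in~\cite{Cur} for a component $C$ is the value $Q(\one)$ formed with $C$ in place of $S$. Lemma~\ref{lem:coeff} does not rely on (a)--(c), so our algorithm can try this factor as well before it draws random weights. It is then deterministic whenever the original reduction succeeds. We now show that no deterministic choice of queries works in general.

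\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There is a constant $d\geq3$ such that counting independent sets in graphs of maximum degree at most $d$ is $\sharpP$-hard~\cite{Gre,Vad}. Let $W$ be such a graph; we may assume that it is connected, and we regard it as colorful. Let $G_{0}$ have vertices $(v,0)$ and $(v,1)$ of color $v$ for each $v\in V(W)$, with $(u,i)$ and $(v,j)$ adjacent iff $uv\in E(W)$ and $i+j\leq1$. Then $\hom(W,G_{0})$ is the number of independent sets of $W$.

Let $q\geq|V(W)|$. For $1\leq i\leq2q$, let $B_{i}$ be a cycle of length $i+2$ with a pendant path of length $2q-i$. These graphs are connected and pairwise non-isomorphic, and each has $2q+2$ vertices and $2q+2$ edges. For $I\subseteq[2q]=\{1,\ldots,2q\}$, let $B_{I}$ be the disjoint union of the $B_{i}$ with $i\in I$. Giving each vertex of $B_{[2q]}$ a new color, put
\[
T=W\sqcup B_{[2q]},\qquad G=G_{0}\sqcup B_{[2q]},\qquad s=|V(T)|.
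\]
Take $S=T$ for Case~(a) and $S=W$ for Case~(c). In both cases $\hom(S,G)=\hom(W,G_{0})$.

Suppose that a deterministic algorithm as in the theorem exists. On this input, its time bound is some $N=\poly(q)$. Run it for $N$ steps and \emph{answer every query with $0$}. We claim that it outputs $\hom(S,G)$, which implies $\FP=\sharpP$. It suffices to exhibit an admissible parameter $p$ that vanishes on the queried graphs $X_{1},\ldots,X_{\ell}$.

For each $q$-element set $I\subseteq[2q]$, consider the vector $(\hom(B_{I},X_{j}))_{j\leq\ell}$. There are $L=\binom{2q}{q}\geq2^{q}$ such vectors, each with $\ell\leq N$ entries from $\{0,\ldots,N^{s}\}$. Once $q$ exceeds a suitable constant, we have $2^{L}>(LN^{s}+1)^{N}$, so two different subfamilies have the same sum. Their difference gives numbers $\lambda_{I}\in\{-1,0,1\}$, with $\lambda_{J}\neq0$ for some $J$, such that $\sum_{I}\lambda_{I}\hom(B_{I},X_{j})=0$ for all $j$. Define
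\[
p(\pcdot)=\sum_{|I|=q}\lambda_{I}\hom\bigl(W^{\circ}\sqcup B_{[2q]\setminus J}\sqcup B_{I},\pcdot\bigr).
\]
Homomorphism counts are multiplicative over disjoint unions of patterns, so $p(X_{j})=0$ for all $j$. The patterns have different multisets of components and hence are pairwise non-isomorphic. The term $I=J$ thus shows $T^{\circ}\inhom p$. All patterns have $s$ vertices and $|E(T)|$ edges, so (c) holds, and (a) holds if $S=T$. Hence $p$ is admissible. Its values on a graph $Y$ have $\poly(q,\log|V(Y)|)$ bits, so the argument also applies if the time bound depends polynomially on the length of the answers.
\end{proof}

The choice of $p$ adapts the usual partial-derivative lower bound for a product of variables~\cite{NW}, and the pigeonhole step is that of Siegel's lemma.

\section{Applications of the reduction}
\label{sec:apps}

The hardness results for counting homomorphisms and subgraphs in~\cite[Theorems~10 and~11]{Cur} invoke only Case~(b), so their derivations apply unchanged. The result for induced subgraphs~\cite[Theorem~12]{Cur} invokes Case~(c). It can be kept deterministic by choosing $S$ with some care. Two vertices are \emph{twins} if they are distinct and have the same neighborhood.

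\begin{lem}
\label{lem:ind}
Let $p=\ind(R,\pcdot)$ count the induced copies of a loopless graph $R$. Let $S$ be a connected loopless graph on vertices of $R$ that have no twins in $R$. Assume that all or none of the edges of $S$ lie in $R$, and let $T=R\cup S$. Then $Q(\one)\neq0$.
\end{lem}

\begin{proof}
Write $\aut(R)$ for the number of automorphisms of $R$. By~\cite[Section~5.2]{Lov}, no graph in $p$ has more than $|V(R)|$ vertices, and the loopless terms with exactly $|V(R)|$ vertices are
\[
\frac{1}{\aut(R)}\sum_{R'\supseteq R}(-1)^{|E(R')\setminus E(R)|}\hom(R',\pcdot),
\]
where $R'$ ranges over the loopless supergraphs of $R$ on $V(R)$. A homomorphism $c:R'\to T^{\circ}$ is counted in~\eqref{eq:Q} iff it hits each vertex of $S$ exactly once and hits every edge of $S$. Apply inclusion-exclusion to the last condition and then sum over $R'$. This gives
\[
\aut(R)\cdot Q(\one)=\sum_{F\subseteq E(S)}(-1)^{|F|}m_{F},
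\]
where $m_{F}$ counts the maps $c:V(R)\to V(T)$ that hit each vertex of $S$ exactly once and satisfy $xy\in E(R)\Leftrightarrow c(x)c(y)\in E(T-F)$.

Let $U\supseteq V(S)$ contain one vertex from each class of vertices with equal neighborhoods in $R$. Twins of $R$ lie outside $S$ and so remain twins in $T-F$. Given a map $c$ counted by $m_{F}$, replace each of its values by the representative in $U$. The new map still preserves edges and non-edges, so it can identify only twins of $R$. It therefore restricts to an isomorphism from $R[U]$ to $(T-F)[U]$. But $T-F$ is a subgraph or a supergraph of $R$ that differs from $R$ only inside $U$, so counting edges gives $T-F=R$. Exactly one set $F$ has this property, and for it the identity map shows $m_{F}>0$.
\end{proof}

No vertex has a twin both in $R$ and in its complement. After complementing the pattern and the hosts if necessary, at least half of the vertices of $R$ thus have no twin. The proof of~\cite[Theorem~12]{Cur} finds a large wall in a given graph or in its complement. Applied to the graph induced by the twinless vertices, this search returns a wall $S$ as in Lemma~\ref{lem:ind}. Our algorithm then computes $\hom(S,\pcdot)$ with $w=\one$, as that proof requires.

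\section{Conclusion and future work}

Polynomial-time complexity monotonicity for patterns of bounded degree follows from local inclusion-exclusion and interpolation. Conditions (a)--(c) are used only to show that $Q$ is nonzero. Reading off the coefficient of $\prod_{v\in D}w_{v}$ shows that, for the zero-error algorithm, all three can be replaced by the single weaker condition
\[
\sum_{F}\aut(F)\,\alpha_{F}\neq0,
\]
where $F$ ranges over the graphs on $V(T)$ with $E(S)\subseteq E(F)\subseteq E(T)$. Theorem~\ref{thm:lower} concerns algorithms that know $p$ only through the oracle. It would be useful to know for which other explicit families of parameters a point with $Q(w)\neq0$ can be found deterministically.

\end{document}
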